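\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\def\R{\mathbb R}\def\HH{\mathbb H}\def\P{{\bf P}}\def\E{{\bf E}}
\def\X{{\bf X}}\def\Y{{\bf Y}}\def\CC{{\cal C}}\def\m{\mathfrak m}
\def\tx{\tilde\xi}\def\eps{\epsilon}\def\Im{{\rm Im}\,}

\title{Brownian non-intersection in a half-plane:\\
the limiting constant and the error exponent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consider $p\ge2$ independent planar Brownian motions started from distinct
points $z=(z_1,\dots,z_p)$ of a half-plane. We prove that the probability that
they stay in the half-plane and avoid each other up to time $t$ is
$$H(z)\,t^{-p(2p+1)/6}\Bigl(1+O\bigl(t^{-1}(\log t)^k\bigr)\Bigr),\qquad H(z)>0 .$$
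We also prove that, uniformly in the starting points, $t^{-1}$ cannot be replaced
by a smaller power of $t$. The proof compares the paths with obliquely reflected
Brownian motions, whose non-intersection probability is almost harmonic for a
Dyson Brownian motion with $2p+1$ particles.
\end{abstract}

\section{Introduction}

Conformal field theory suggests that the probabilities of rare critical events in
two dimensions have expansions in powers of the scale. For Brownian paths, the
leading powers were predicted by Duplantier and Kwon \cite{DK} and established by
Lawler, Schramm and Werner \cite{LSW1,LSW2}. Fix $p\ge2$, let $B^1,\dots,B^p$ be
independent Brownian motions started from points $z_1,\dots,z_p$ of the upper
half-plane $\HH$, and put
$$P_t(z)=\P\bigl[B^1[0,t],\dots,B^p[0,t]\hbox{ are pairwise disjoint subsets of }\HH\bigr].$$
The main theorem of \cite{LSW1} states that for distinct points,
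\begin{equation}\label{lsw}
P_t(z)=t^{-\zeta+o(1)},\qquad \zeta=\frac{p(2p+1)}6 .
\end{equation}

Finer results are known for related quantities. Estimates up to multiplicative
constants can be found in \cite{L1} for the half-plane and in \cite{LSW3} for the
plane. Coupling arguments show that conditioned paths, stopped on large circles
or spheres, forget their initial configuration at some unspecified polynomial
rate \cite{LSW4,LV}. For half-plane arm events in critical percolation, Du, Gao,
Li and Zhuang \cite{DGLZ} obtained a limiting constant with a power-law error,
again with an unspecified exponent. We know of no earlier proof that
$t^\zeta P_t(z)$ converges. The purpose of this paper is to prove this and to find
the exponent of the error.

\begin{theorem}\label{main}
There are constants $C,k$, depending only on $p$, and a function $H$, positive
on $p$-tuples of distinct points of $\HH$, such that
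$$\sup_{|z_1|,\dots,|z_p|\le1}\bigl|P_t(z)-H(z)\,t^{-\zeta}\bigr|
\le C\,t^{-\zeta-1}(\log t)^k,\qquad t\ge2 .$$
The left-hand side is not $O(t^{-\zeta-1-\delta})$ for any $\delta>0$.
\end{theorem}

By scaling, this covers all starting points. For instance, two paths give
$H(z)t^{-5/3}+O(t^{-8/3}(\log t)^k)$. We do not determine whether a logarithm is
needed, and we have no formula for $H$.

The upper bound also holds when the paths have a past. A {\bf configuration}
$\omega$ consists of starting points $z_j$ and compact, possibly empty, obstacles
$F_j$. We define $P_t(\omega)$ like $P_t(z)$, requiring in addition that
$B^j[0,t]\cap F_j=\emptyset$ for each $j$.

\begin{theorem}\label{obst}
The function $H$ extends to configurations in such a way that
$|P_t(\omega)-H(\omega)t^{-\zeta}|\le Ct^{-\zeta-1}(\log t)^k$ for all $t\ge2$ and
all $\omega$ whose points and obstacles lie in the closed unit disc.
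\end{theorem}

In Section 2 we estimate the effect of returns to a small half-disc and of changes
of clock. In Section 3 we treat reflected Brownian motions; this is where the
error exponent is computed. In Section 4 we transfer the estimate to arbitrary
configurations and prove Theorem \ref{obst}. The lower bound on the error is
proved in Section 5.

The idea of studying Brownian hulls through $SLE_6$ comes from \cite{LW2,LSW1}.
Its version for reflected Brownian motion is taken from \cite{W,LSW5,D}. The link
between multiple SLE and Dyson Brownian motion is due to Cardy \cite{C}; see also
\cite{HWY}. Explicit transition densities were used to get sharp asymptotics for
pairs of SLE curves by Zhan \cite{Z}. The comparison of successive ratios in
Section 4.1 is similar to the one in \cite{DGLZ}.

It may help to see why $2p+1$ particles appear. Each reflected path has a starting
point and lives on a boundary interval, and neighbouring intervals share an
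endpoint. Growing an $SLE_6$ from any of these $2p+1$ points does not change what
is seen from far away. Growing from all of them moves the points by a Dyson
Brownian motion, whose positive harmonic function has degree $2\zeta$. The next
term in its heat kernel has degree $2\zeta+1$, but it is a translation and does not
affect $P_t$. This leaves degree $2\zeta+2$.

\section{Returns and clocks}

\subsection{Definitions and background}

Let $D_r=\{z\in\overline\HH:|z|\le r\}$, let $C_r$ be its bounding semicircle, and
let $\CC_r$ be the set of configurations in $D_r$. Put $\xi=2\zeta$.

Let $\mu_{r,R}$ be the Brownian excursion measure on crossings of the half-annulus
between $C_r$ and $C_R$. The excursion measure is conformally invariant and
reversible. In a quadrilateral of $\pi$-extremal distance $L$, the crossings have
mass at least $ce^{-L}$, and at most $Ce^{-L}$ if $L\ge1/2$. We use the following
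result of \cite{LW1} and \cite[Theorem 4.1]{LSW1}. Divide $n$ crossings into $m$
packets of sizes $1,\dots,1,n_m$. For $R\ge2r$ and $\eps>0$,
\begin{equation}\label{packets}
\mu_{r,R}^{\otimes n}[\hbox{different packets are disjoint}]
\le C_\eps(r/R)^{\tx(1,\dots,1,n_m)-\eps},
\end{equation}
where $\tx(1,\dots,1,n_m)=\bigl((4(m-1)+\sqrt{24n_m+1})^2-1\bigr)/24$. Writing $1^m$
for $m$ ones, we have $\tx(1^p)=\xi$, $\tx(1,2)=5$, and
\begin{equation}\label{gaps}
\tx(1^{p-1},2)>\xi+\tfrac32,\qquad \tx(1^{p-1},3)>\xi+3,\qquad \tx(1^{p+1})>\xi+3 .
\end{equation}

Let $\Pi(r,R)$ be the supremum, over starting points in $D_r$, of the probability
that $p$ Brownian motions reach $C_R$ without meeting $\R$ or each other. In
Sections 2--4 we fix $\beta\in[\xi-\frac12,\xi]$ such that
\begin{equation}\label{apriori}
\Pi(r,R)\le C(r/R)^\beta\log^c(2R/r),\qquad R\ge r .
\end{equation}
By (\ref{packets}) and the domination explained below, this holds for every
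$\beta<\xi$. The case $\beta=\xi$ will be obtained in Section 4.1.

We also fix a small power of two $\rho_0$ and put $\ell=\log(1/\rho_0)$. The radii
$\rho,r,s,\sigma$ are powers of two, not smaller than $\rho_0$, and sums over radii
are dyadic. We write $a\lesssim b$, or $a=O_*(b)$, if $|a|\le C\ell^cb$ with $C,c$
depending only on $p$ and $\beta$. A probability is {\bf negligible} if it is at
most $Ce^{-c\ell^2}$; such terms are absorbed by all our error terms. Let $s_0$ be
the largest power of two not exceeding $1/(4\ell)$.

A {\bf system} $\X$ of scale $\rho$ consists of $p$ independent continuous
processes $X^j$ in $\overline\HH$, with lifetimes, started in $D_\rho$. We require
that after any stopping time of its own filtration:
\begin{itemize}
\item[(a)] if $X^j$ is outside $D_\rho$, it moves as a Brownian motion killed on $\R$
until it hits $D_\rho$;
\item[(b)] the conditional mean time until $X^j$ dies or reaches
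$\{|z|\ge2\rho\}$ is at most $C\rho^2$.
\end{itemize}
A configuration defines a system, by killing $B^j$ on $\R\cup F_j$. Let $P_t(\X)$
be the probability that the $X^j$ are alive at time $t$ and the sets $X^j[0,t]$ are
pairwise disjoint. We also allow $t$ to be a vector $(t_j)$.

Let $\tau_s=\tau^j_s$ be the hitting time of $C_s$ by $X^j$. We define:
\begin{itemize}
\item $E_s$, the event that all paths reach $C_s$ alive and the sets
$X^j[0,\tau_s]$ are pairwise disjoint;
\item $R_s$, the event that some $X^j$ visits $D_\rho$ during $[\tau_{s/2},\tau_s]$;
\item $\omega_s\in\CC_s$, the configuration with points $X^j(\tau_s)$ and obstacles
$F_j=D_\rho\cup\bigcup_{l\ne j}X^l[0,\tau_s]$.
\end{itemize}

\subsection{Crossings}

Cut each path into {\bf inside pieces}, which start at time $0$ or at a return to
$D_\rho$ and end on $C_{2\rho}$, and {\bf outside pieces}, which run from $C_{2\rho}$
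to the next return to $D_\rho$. Given the past, an outside piece is killed with
probability at least $c$, and it reaches $C_s$ with probability at most $C\rho/s$.
The number of pieces therefore has a geometric tail.

It follows that $\X$ is also a system of every scale $s\ge\rho$, and that the total
time spent in $D_s$ has an exponential tail on the scale $s^2$. This time is at most
$\ell^2s^2$ outside a negligible event. In particular, we may assume that
$\tau_{s_0}\le1/16$ for each path that is alive at time $1/2$. It also follows that a
path in $D_\rho$ survives a further time $v\le5$ with probability
$\lesssim\rho/\sqrt v$.

Suppose that a Brownian motion killed on $\R$ starts in $D_{r/2}$ and reaches $C_R$.
The part between its last visit to $C_r$ and its first visit to $C_R$ has law at most
$C\mu_{r,R}$. Indeed, the density in the last-exit decomposition is a Green's function
at well separated points. The same holds for an inward crossing by a motion started at
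distance at least $2R$ from $0$. By the strong Markov property, a bounded number of
crossings made in successive time intervals have joint law at most a constant times
the product of excursion measures. We may sum over the pieces in which they occur,
because each other outside piece that is survived costs a factor $1-c$. We refer to
this argument as {\bf domination}. It does not use (b).

\begin{lemma}\label{cross}
For $s\ge2\rho$, we have $\P[E_s]\lesssim(\rho/s)^\beta$ and
$\P[E_s\cap R_s]\le C(\rho/s)^{\xi+3}$.

Suppose that inside pieces may be marked, and that each one has conditional probability
at most $q$ of being marked and reaching $C_{2\rho}$. If we also require a mark before
$\tau_s$, the second bound is multiplied by $Cq$.
\end{lemma}

\begin{proof}
For the first bound, apply (\ref{apriori}) to the outside pieces that reach $C_s$. For
the second we may assume $s\ge64\rho$. Every path crosses the half-annulus between
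$C_{4\rho}$ and $C_{s/4}$, and one path crosses it three times. Apply domination,
(\ref{packets}) and (\ref{gaps}). A marked inside piece occupies a time interval
disjoint from these crossings, so it contributes a factor $q$ in the same argument.
\end{proof}

\subsection{Changing the clock}

\begin{lemma}\label{late}
Let $t_j\in[1/2,5]$ and $64\rho\le s_0$. The probability that the paths $X^j[0,t_j]$
are alive and disjoint, and that one of them visits $D_\rho$ after $\tau_{s_0}$, is
$\lesssim\rho^{\xi+5/2}$.
\end{lemma}

\begin{proof}
Suppose that $X^j$ returns. After $\tau_{s_0}$ it first leaves the disc of radius
$s_0/4$ around $X^j(\tau_{s_0})$. For an upper bound we ignore killing during this step.
Its duration $T$ is then independent of the exit point and has density at most
$Cs_0^{-2}$.

Next, $X^j$ travels to $D_\rho$. Consider this inward crossing of the half-annulus between
$C_{4\rho}$ and $C_{s_0/4}$, together with the first outward crossings of all paths. By
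domination and (\ref{gaps}), the probability that they occur and that those of different
paths are disjoint is $\lesssim\rho^{\xi+3/2}$.

Finally $X^j$ must survive the remaining time $v$. Given everything else so far, $v$ is
a constant minus $T$. Integrating over $T$ gives a further factor
$\lesssim\int_0^5\rho v^{-1/2}dv\lesssim\rho$.
\end{proof}

\begin{lemma}\label{clock}
For $t,t'\in[1/2,5]^p$, we have
$P_t(\X)-P_{t'}(\X)=O_*\bigl(\rho^\beta(|t-t'|+\rho^2)\bigr)$.
\end{lemma}

\begin{proof}
Let $T$ be the exit time of a Brownian motion started at $z$ from any open set, and let
$k_v$ be the killed heat kernel. For $v\ge1/4$ the spectral theorem gives
$\|\partial_vk_v(z,\cdot)\|_2\le C\|k_{v/2}(z,\cdot)\|_2\le C$. Integrating over the disc
of radius $\ell$ around $z$, we get, for $1/4\le v\le5$,
\begin{equation}\label{dens}
\P_z[v<T\le v+\delta]\le C\ell\delta+Ce^{-c\ell^2}.
\end{equation}

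We may assume that $64\rho\le s_0$, since otherwise the lemma is trivial, and that $t'$ is
obtained from $t$ by increasing one coordinate $t_j$. Discard the event of Lemma
\ref{late}. The difference is then at most the probability that $E_{s_0}$ holds and that
$X^j$, after $\tau_{s_0}$, first hits $\R\cup D_\rho\cup\bigcup_{l\ne j}X^l[0,t_l]$ during
$(t_j,t'_j]$. Condition on the other paths and on $X^j[0,\tau_{s_0}]$, and apply
(\ref{dens}) and Lemma \ref{cross}.
\end{proof}

\subsection{Restarting a system}

Let $\X'$ be obtained from $\X$ by an additional killing that acts only in $D_\rho$;
killing at time $0$ is allowed. Let $G_s$ be the event that it acts on some path before
$\tau_s$. Below, $E_s$, $R_s$ and $\omega_s$ refer to $\X$.

\begin{lemma}\label{restart}
Let $t\in[1,4]$, $64\rho\le s_0$ and $2\rho\le r\le s_0$. Put $R'_s=R_s$ for $s>r$, and
let $R'_r$ be the sure event. Then
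$$P_t(\X)-P_t(\X')=\sum_{r\le s\le s_0}
\E\bigl[P_t(\omega_s)+O_*(s^{\beta+2})\,;\,E_s\cap G_s\cap R'_s\bigr]+O_*(\rho^{\xi+5/2}).$$
\end{lemma}

\begin{proof}
The left side is the probability that $\X$ is alive and disjoint up to time $t$ and that
the additional killing acts by then. Discard the event of Lemma \ref{late}, and split
according to the least $s\ge r$ such that no path visits $D_\rho$ during $[\tau_s,t]$.
Given the paths up to $\tau_s$, the $s$-th case has probability
$1_{E_s\cap G_s\cap R'_s}P_{(t-\tau^j_s)}(\omega_s)$. Since $\tau^j_s\le\ell^2s^2$ outside a
negligible event, Lemma \ref{clock} at scale $s$ completes the proof.
\end{proof}

Now fix $\lambda\in[2,4]$. For a number $\theta\in[0,1]$, to be chosen in Proposition
\ref{refl}, put
$$V=\theta P_1-(1-\theta)P_\lambda,\qquad
\m=1+\max_{\rho_0\le s\le1}\ s^{-\beta-2}\sup_{\omega\in\CC_s}|V(\omega)| .$$
Our aim is to prove that $\m\lesssim1$. For a system of scale $\rho$ and $r\ge2\rho$, put
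$$\Psi_{\rho,r}(\X)=\E[V(\omega_r);E_r].$$
This quantity does not depend on the time parametrization of $\X$.

\begin{corollary}\label{forget}
Let $2\rho\le r\le s_0/32$.
\begin{itemize}
\item[(i)] $V(\X)-\Psi_{\rho,r}(\X)\lesssim\m\rho^{\beta+2}(\rho/r)+r^{\beta+2}$.
\item[(ii)] The same bound holds for $V(\X)-V(\X')$ if the additional killing acts only
after $\tau_r$.
\item[(iii)] Suppose that each inside piece of $\X$ has conditional probability at most $q$
of undergoing the additional killing and, in $\X$, reaching $C_{2\rho}$. Then
$V(\X)-V(\X')\lesssim(q\m+1)\rho^{\beta+2}$.
\end{itemize}
\end{corollary}

\begin{proof}
Combine Lemmas \ref{cross} and \ref{restart} with
$\sum_{s\ge r}(\rho/s)^{\xi+3}s^{\beta+2}\le C\rho^{\beta+2}(\rho/r)$. For (i), kill at time
$0$. For (iii), take $r=2\rho$.
\end{proof}

\section{Reflected Brownian motions}

\subsection{Background and statement}

The {\bf hull} $[S]$ of a compact set $S\subset\overline\HH$ is the union of $S$ with the
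bounded components of $\overline\HH\setminus S$. Let $a<w<b$. Let $Y$ be a Brownian motion
in $\overline\HH$ started at $w$, reflected in the direction $e^{i\pi/3}$ to the right of $w$
and $e^{2i\pi/3}$ to the left of $w$, and killed on $\R\setminus(a,b)$. We need the following
facts; see \cite[Chapter 5]{W} and \cite{LSW5,D}.
\begin{itemize}
\item[(R1)] Up to time change, $Y$ is conformally invariant and local. It is thus defined in
any simply connected domain with three marked prime ends, and its law until it hits a set
removed from the domain does not depend on that set.
\item[(R2)] Let $\phi$ map the domain conformally onto an equilateral triangle, with $a,w,b$
sent to the vertices. The image of the point where $Y$ is killed is uniform on the side
opposite to $\phi(w)$.
\item[(R3)] The hull of $Y$ has the law of the hull of $SLE_6$ from $w$, stopped when it hits
the boundary arc on which $Y$ is killed.
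\end{itemize}
The Markov property of $SLE_6$ and (R3) have the following consequence.
\begin{itemize}
\item[(R4)] Let $U_1\subset U_2$ be neighbourhoods of $[a,b]$. The hull of $Y$ at its exit from
$U_2$ can be sampled in two stages. First sample the hull $K$ at the exit from $U_1$. Then run
a new reflected motion in the complement of $K$, from the exit point, with the same $a$ and $b$.
\end{itemize}
We also use the locality of $SLE_6$ \cite[Section 2]{LSW1} and the martingale form of Cardy's
formula \cite{S,W}.
\begin{itemize}
\item[(R5)] Grow an $SLE_6$ from any one of $a,w,b$, and let $\phi_t$ map the remaining domain
onto the fixed triangle, with the tip replacing that point. For each fixed boundary point $y$,
the process $\phi_t(y)$ is a bounded martingale until a marked point or $y$ is swallowed.
\end{itemize}

Put $N=2p+1$ and ${\cal W}=\{x_0<x_1<\dots<x_{2p}\}$. For $x\in{\cal W}$, let $\Y^x$ consist of
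independent reflected motions $Y^j$ with $(a,w,b)=(x_{2j-2},x_{2j-1},x_{2j})$. We call $Y^j$
{\bf incident} to these three points. Since $\Im Y^j$ is a reflecting one-dimensional Brownian
motion, $\Y^x$ is a system of scale $\rho$ whenever $\max|x_i|\le\rho$. Put
$$u(x)=V(\Y^x),\qquad
\|u\|=\max_{\rho_0\le\rho\le1}\ \rho^{-\beta-2}\sup_{\max|x_i|\le\rho}|u(x)| .$$
The main result of this section is the following.

\begin{prop}\label{refl}
One can choose $\theta\in[0,1]$ so that $\|u\|\lesssim\m/\Lambda+\Lambda^{\xi+2}$ for every power
of two $\Lambda\ge2$.
\end{prop}

The function $u$ is translation invariant, and $|u|\le1$. It is also continuous. To see this,
realize $Y^j$ as $x_{2j-1}$ plus a fixed unkilled process. For a given $x$, the event defining
$P_t$ is almost surely unchanged by small changes of $x$. Indeed, the endpoints of the intervals
are polar, and disjoint compact sets stay disjoint. A path that meets another in $\HH$ goes on to
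draw small loops around the meeting point, so intersections persist too. Finally, $u(x)\to0$
uniformly as the smallest gap of $x$ tends to $0$, because the path incident to both ends of this
gap is then killed at once with high probability.

\subsection{Visits to a marked point}

Write $B(x,\eps)$ for the closed half-disc of radius $\eps$ around $x\in\R$.

\begin{lemma}\label{visit}
Suppose that $x_i$ is at distance at least $d$ from the other coordinates of $x$.
\begin{itemize}
\item[(i)] Start $Y^j$ at distance at least $d$ from $x_i$, keeping its boundary conditions. The
probability that it visits $B(x_i,\eps)$ and later leaves $B(x_i,d)$ alive is at most $C(\eps/d)^2$
if $Y^j$ is not incident to $x_i$. It is at most $C\eps/d$ if $Y^j$ is incident to $x_i$ and $i$
is even.
\item[(ii)] Let $U\subset\HH$ be a Jordan domain whose closure is a neighbourhood of
$[x_0,x_{2p}]\cup B(x_i,d)$ in $\overline\HH$. Stop the paths of $\Y^x$ on leaving $\overline U$.
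The probability that they are alive and disjoint, and that $B(x_i,\eps)$ is visited by a
non-incident path or by two paths, is $o((\eps/d)^2)$ as $\eps/d\to0$, uniformly in $x$ and $U$.
\end{itemize}
\end{lemma}

\begin{proof}
Take $x_i=0$, $d=1$ and $\eps\le1/4$. Each passage from radius $1/2$ to radius $1$ has a fixed
chance of ending in death, so their number has a geometric tail. A non-incident path is killed on
$[-1,1]$, and going in and coming out each cost $C\eps$.

For an incident path, suppose that it reflects on $(-1,0)$ and is killed on $(0,1)$. The positive
harmonic functions $\varphi=\Im z^{2/3}$ and $\varphi^*=-\Im z^{-1/3}$ satisfy these boundary
conditions, and $\varphi\le2|z|\varphi^*$. If $T$ is the hitting time of $B(0,\eps)$, optional
stopping for $\varphi^*$ gives $\E[\varphi(Y_T);Y\hbox{ alive at }T]\le C\eps$. From a point $z$ of
modulus $1/2$, the path reaches radius $1$ with probability at most $C\varphi(z)$, by the gambler's
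ruin estimate. Since $\varphi(Y)$ is a martingale, this extends to $|z|\le1/2$. This proves (i).

For (ii), suppose first that a non-incident path $Y^l$ makes a visit. This costs $C\eps^2$. It also
requires an event of probability $o(1)$ for an incident path, which is independent of $Y^l$. If $i$
is even, the incident path that starts between $x_i$ and $Y^l(0)$ must visit $B(0,\eps)$, since
otherwise it separates them. If $i$ is odd, the path started at $0$ must fail to separate
$B(0,\eps)$ from radius $1$ before reaching that radius.

There remains the case where $i$ is even and both incident paths make a visit. Stop each of them
when it first reaches radius $2^n\eps$ after its visit. Let $W_n$ be the product of the values of
$\varphi$ and of its mirror image at the two stopping points, multiplied by the indicator that the
paths are alive and have not met. Then $\E W_0\le C\eps^2$.

Rescale the $n$-th radius to $1$. From $z$, a path reaches a fixed interior ball, and then follows a
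prescribed tube to radius $2$, with probability at least $c\varphi(z)$. Two tubes that cross force an
intersection. Hence $\E W_{n+1}\le(1-c)\E W_n$. Taking $2^n\eps$ of order $1/2$ bounds the
probability in question by $C\eps^{2+c'}$.
\end{proof}

\subsection{Growing the marked points}

Let $K\subset D_{\rho/16}$ be compact with $\HH\setminus K$ simply connected, and let
$g:\HH\setminus K\to\HH$ be the conformal map with $g(z)-z\to0$ at infinity. Recall that
$|g(z)-z|\le3\rho/16$, and that $g'(z)=1+O(\rho^2/|z|^2)$ for $|z|\ge\rho$ \cite[Section 3.4]{L2}.
Let $x\in{\cal W}$ with $\max|x_i|\le\rho/4$.

We regard $g^{-1}(\Y^x)$ as a system $\X^{K,x}$ of scale $\rho$ in the following way. Let $J$ be the
closure of $g(D_\rho\setminus K)$. Outside $J$, apply $g^{-1}$ and the usual conformal time change.
On $J$, keep the clock of $\Y^x$ and apply any homeomorphism onto $D_\rho$ that agrees with $g^{-1}$
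on $g(C_\rho)$. Thus disjointness always means disjointness of the $Y^j$.

Up to time $5$ the two clocks differ by $O_*(\rho^2)$, outside a negligible event. Indeed, the dyadic
annulus of radius $s\le1$ contributes at most $C(\rho/s)^2\ell^2s^2$, and the region $|z|\ge1$
contributes $O(\rho^2)$. Lemma \ref{clock} therefore gives
\begin{equation}\label{transport}
V(\X^{K,x})=u(x)+O_*(\rho^{\beta+2}).
\end{equation}

A {\bf step} of size $\eps$ at $i$ is defined as follows. Grow an $SLE_6$ hull $\eta$ in $\HH$ from
$x_i$, until the L\"owner time is $\eps^2$ or the driving function has moved by $\eps$. Let $g_\eta$
be its map. The new pair $(K',x')$ has map $g_\eta\circ g$; its point $x'_i$ is the final value of the
driving function, and $x'_m=g_\eta(x_m)$ for $m\ne i$.

\begin{lemma}\label{step}
Fix $r\ge2\rho$ and $\delta>0$. Uniformly over $K\subset D_{\rho/32}$ and over $x$ with
$\max|x_i|\le\rho/8$ and gaps at least $\delta$,
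$$\E\bigl[\Psi_{\rho,r}(\X^{K',x'})\bigr]=\Psi_{\rho,r}(\X^{K,x})+o(\eps^2).$$
\end{lemma}

\begin{proof}
We work in the image of $g$, and stop all paths on leaving $U=g(D_r\setminus K)$. The old paths are
the $Y^j$. The new ones are reflected motions in $\HH\setminus\eta$. Put $B=B(x_i,5\eps)$, so that
$\eta\subset B\subset J$. For both families, $V(\omega_r)$ is the same function of the hulls
$[J\cup Y^j]$, since these determine the exit points and whether a continuation hits an obstacle.

We claim that for a path incident to $x_i$, the law of $[B\cup Y^j]$ on the event of survival is the
same for the old path and, after averaging over $\eta$, for the new one. Let $A$ be a finite union of
closed dyadic squares in $\HH\setminus B$, each component of which meets the exterior of $U$. The
events $\{[B\cup Y^j]\cap A=\emptyset\}=\{Y^j\cap A=\emptyset\}$ form a $\pi$-system that determines
the law. Let $U'$ be the component of $U\setminus A$ adjacent to $\R$; it is simply connected. By (R1)
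and (R2), the probability of surviving and avoiding $A$ is the relative length of the image under
$\phi$ of $(\partial U'\cap\partial U\cap\HH)\setminus A$. For the new path, the same formula holds in
$U'\setminus\eta$. By locality, $\eta$ is an $SLE_6$ hull in $U'$, so (R5) proves the claim.

Let $I$ be the set of paths that visit $B$. By (R1), the law of a path restricted to not visiting $B$
is the same in both families and does not depend on $\eta$. So the contributions of $\{I=\emptyset\}$
agree. Let $Y^j$ be incident to $x_i$. A path that avoids $B$ and reaches $\partial U$ avoids $Y^j$ if
and only if it avoids $[B\cup Y^j]$. By the claim, the contributions of $\{I\subset\{j\}\}$ agree as well.

In every other case, $B$ is visited by a non-incident path or by two paths. This contributes $o(\eps^2)$
by Lemma \ref{visit}(ii). For the new family, apply that lemma to $x'$, noting that
$g_\eta(B\setminus\eta)\subset B(x'_i,C\eps)$.
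\end{proof}

Let $Q_v$ be the semigroup of the diffusion in ${\cal W}$, killed on $\partial{\cal W}$, with generator
$${\cal L}=\frac12\Delta+\frac13\sum_i\sum_{m\ne i}\frac1{x_i-x_m}\,\partial_i .$$

\begin{lemma}\label{defect}
For every $\theta$, all $\rho_0\le\sigma\le1$, $|x|\le\ell\sigma$ and $v\le3\sigma^2$,
$$u(x)-Q_vu(x)\lesssim\sigma^{\beta+2}(\m/\Lambda+\Lambda^{\xi+2}).$$
\end{lemma}

\begin{proof}
Let $\rho$ be a large constant multiple of $\ell\sigma$, and let $r=\Lambda\rho$. If $r>s_0/32$, the
bound is trivial.

Starting from $(\emptyset,x)$, perform steps of size $\eps$ at independent uniform indices. A step has
mean duration $c_0\eps^2$ for a constant $c_0$. By L\"owner's equation, the chain of points has generator
$$\frac{c_0\eps^2}N\sum_i\Bigl(3\partial_i^2+\sum_{m\ne i}\frac2{x_m-x_i}\partial_m\Bigr)+o(\eps^2)
=\frac{6c_0\eps^2}N{\cal L}+o(\eps^2).$$
Stop after $\lfloor Nv/(6c_0\eps^2)\rfloor$ steps, or when a gap is at most $\delta$, or when a coordinate
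reaches $2\ell\sigma$ in absolute value. The total L\"owner time is $O(\sigma^2)$ and the driving function
is $O(\ell\sigma)$. So the hull stays in $D_{\rho/32}$ \cite[Lemma 4.13]{L2}.

Let $(K^*,x^*)$ be the final pair. Summing Lemma \ref{step} gives
$\Psi_{\rho,r}(\X^{\emptyset,x})=\E[\Psi_{\rho,r}(\X^{K^*,x^*})]+o(1)$. Apply Corollary \ref{forget}(i) and
(\ref{transport}) on both sides to get
$$u(x)=\E[u(x^*)]+O_*\bigl(\m\rho^{\beta+2}/\Lambda+r^{\beta+2}\bigr)+o(1).$$
The $O_*$ term does not depend on $\eps$ or $\delta$.

As $\eps\to0$, the stopped chain converges to the stopped diffusion \cite[Chapter 11]{SV}, and $u$ is
continuous. The norm of the diffusion is a Bessel process of fixed dimension, so stopping at $2\ell\sigma$
has negligible probability. Finally let $\delta\to0$, recalling that $u$ vanishes on $\partial{\cal W}$.
\end{proof}

\subsection{Proof of Proposition \ref{refl}}

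Put $h(x)=\prod_{i<m}(x_m-x_i)^{1/3}$. A direct computation gives ${\cal L}h=0$, and $h$ is homogeneous of
degree $N(N-1)/6=\xi$. The $h$-transform of the diffusion has drift $\frac23\sum_{m\ne i}(x_i-x_m)^{-1}$. It
is the Dyson Brownian motion, or radial Dunkl process, with multiplicity $2/3$, and its particles do not
collide. By \cite{RV,R}, its transition density is
$$p_v(x,y)=c\,v^{-N/2-2\xi}e^{-(|x|^2+|y|^2)/2v}\,h(y)^4\int e^{\langle w,y\rangle/v}\,\nu_x(dw).$$
Here $\nu_x$ is a permutation invariant probability measure on the convex hull of the permutations of $x$.
We have $Q_vf(x)=h(x)\int p_v(x,y)f(y)h(y)^{-1}dy$.

If $\sum x_i=0$, then $\nu_x$ has mean zero. If moreover $|x|\le C\sigma$, Taylor's formula gives
$$|p_{\sigma^2}(x,y)-p_{\sigma^2}(0,y)|\le C(|x|/\sigma)^2e^{C|y|/\sigma}p_{\sigma^2}(0,y).$$
Put $a_\sigma(f)=\int p_{\sigma^2}(0,y)f(y)h(y)^{-1}dy$. For $|f|\le2$, let $\|f\|_\sigma$ be the supremum of
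$|f|$ on $\{|y|\le\ell\sigma\}$ plus a negligible term for the Gaussian tail. For such $x$ and $f$,
\begin{equation}\label{expand}
|Q_{\sigma^2}f(x)-h(x)a_\sigma(f)|\le C(|x|/\sigma)^{\xi+2}\|f\|_\sigma,\qquad
|a_\sigma(f)|\le C\sigma^{-\xi}\|f\|_\sigma .
\end{equation}
The semigroup property gives $a_\sigma(Q_{3\sigma^2}f)=a_{2\sigma}(f)$.

The functional $a_{\rho_0}$ is nonnegative on both $P_1(\Y^x)$ and $P_\lambda(\Y^x)$. We can therefore choose
$\theta\in[0,1]$ so that $a_{\rho_0}(u)=0$.

Put $e=\m/\Lambda+\Lambda^{\xi+2}$ and $f_\sigma=u-Q_{3\sigma^2}u$. By Lemma \ref{defect},
$\|f_\sigma\|_\sigma\lesssim e\sigma^{\beta+2}$. Since $\beta+2>\xi$,
$$|a_\rho(u)|\le\sum_{\rho_0\le\sigma<\rho}|a_\sigma(f_\sigma)|\lesssim e\rho^{\beta+2-\xi}.$$
Let $\max|x_i|\le\rho$. After a translation, $\sum x_i=0$ and $|x|\le C\rho$. We have
$$Q_{\rho^2}u=\sum_{\rho\le\sigma\le1}Q_{\sigma^2}f_\sigma+Q_4u .$$
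Apply (\ref{expand}) to each term. The multiples of $h$ telescope, and we get
$$Q_{\rho^2}u(x)=h(x)a_\rho(u)+O_*\Bigl(e\sum_{\rho\le\sigma\le1}(\rho/\sigma)^{\xi+2}\sigma^{\beta+2}+\rho^{\xi+2}\Bigr)
=O_*(e\rho^{\beta+2}).$$
By Lemma \ref{defect}, the same bound holds for $u(x)$. \qed

\section{The Brownian asymptotics}

\subsection{Proof of Theorem \ref{obst}}

The remaining ingredient is the following bound for arbitrary configurations.

\begin{lemma}\label{transfer}
If $\Lambda_1$, $\Lambda_2/\Lambda_1$ and $\Lambda_3/\Lambda_2$ are powers of two, at least $64$, then
$$\m\lesssim\m\Bigl(\frac1{\Lambda_1}+\frac{\Lambda_1^{\xi+3}}{\Lambda_2}+\frac{\Lambda_2^{\xi+3}}{\Lambda_3}\Bigr)
+\Lambda_2^{\xi+2}\|u\|+\Lambda_3^{\xi+2}.$$
\end{lemma}

\noindent{\bf Proof of Theorem \ref{obst}} (assuming Lemma \ref{transfer}).
Insert Proposition \ref{refl} with $\Lambda=\Lambda_3$. Choose $\Lambda_1,\Lambda_2,\Lambda_3$ successively of the
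order of large powers of $\ell$. For small $\rho_0$, the coefficient of $\m$ on the right is then at most $1/2$.
Since $\m$ is finite, $\m\le C\ell^k$.

Let $t$ be large, take $\rho_0\le(4t)^{-1/2}$ of order $t^{-1/2}$, and put $\Delta(t)=t^{-1-\beta/2}(\log t)^k$. By
scaling, there is $\theta=\theta(t,\lambda)$ such that
\begin{equation}\label{two}
|\theta P_{t'}(\omega)-(1-\theta)P_{\lambda t'}(\omega)|\le C\Delta(t),\qquad
\omega\in\CC_1,\ t'\in\{t,\lambda t\}.
\end{equation}
The constants do not depend on $\lambda\in[2,4]$.

Fix distinct points $z^0$ in $D_1\cap\HH$. Put $f(t)=P_t(z^0)$ and $\kappa(t)=f(\lambda t)/f(t)\le1$. By (\ref{lsw}),
$\Delta(t)/f(4t)$ decays like a power of $t$. So (\ref{two}) shows that $\theta\le2/3$ for large $t$. It also shows
that $\kappa(t)$ and $\kappa(\lambda t)$ are both within $C\Delta(t)/f(4t)$ of $\theta/(1-\theta)$. Hence
$\kappa(\lambda^nt)$ converges as $n\to\infty$, and (\ref{lsw}) identifies the limit as $\lambda^{-\zeta}$. Returning
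to (\ref{two}),
\begin{equation}\label{ratio}
|P_{\lambda t}(\omega)-\lambda^{-\zeta}P_t(\omega)|
\le C\Delta(t)+CP_t(\omega)\sum_{n\ge0}\frac{\Delta(\lambda^nt)}{f(4\lambda^nt)} .
\end{equation}

We use this twice. First take $\beta=\xi-1/2$. Since (\ref{apriori}) holds for all exponents below $\xi$, we have
$P_t(\omega)\le t^{-\zeta+o(1)}$ uniformly on $\CC_1$. So $t^\zeta P_t(\omega)$ changes by $O(t^{-1/2})$ between $t$
and $\lambda t$. Every number at least $2$ is a product of numbers in $[2,4]$. Therefore
$$t^\zeta P_t(\omega)=H(\omega)+O(t^{-1/2})$$
for a bounded function $H$ on $\CC_1$. If $z$ consists of distinct points of $\HH$, then $H(z)>0$, since otherwise
(\ref{lsw}) would fail.

In particular, $P_t(\omega)\le Ct^{-\zeta}$ and $f(t)\ge ct^{-\zeta}$ for $t\ge1$. Let $R\ge2r$ and $L=\log(2R/r)$. A
Brownian motion goes from $D_r$ to $C_R$ before time $R^2/L^2$ with probability at most $Ce^{-cL^2}$. Hence
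(\ref{apriori}) holds with $\beta=\xi$.

With this $\beta$, (\ref{ratio}) shows that $t^\zeta P_t(\omega)$ changes by $O(t^{-1}(\log t)^k)$ between $t$ and
$\lambda t$, for some $k$. Summing proves Theorem \ref{obst}, and with it the first assertion of Theorem \ref{main}. \qed

\subsection{Proof of Lemma \ref{transfer}}

Let $\omega\in\CC_{\rho/2}$, and put
$$\rho_1=\Lambda_1\rho,\qquad\rho_2=\Lambda_2\rho,\qquad\rho_*=16\rho_2,\qquad r=\Lambda_3\rho .$$
We must bound $|V(\omega)|$ by $\rho^{\beta+2}$ times the right side of the lemma. We may assume $r\le s_0/32$, since
otherwise $|V(\omega)|\le1\lesssim r^{\beta+2}$. Write $\Psi=\Psi_{\rho_*,r}$, and put
$${\cal E}=\rho^{\beta+2}\bigl(\m/\Lambda_1+\m\Lambda_2^{\xi+3}/\Lambda_3+\Lambda_3^{\xi+2}\bigr).$$

\medskip\noindent{\bf Step 1. Reduction to excursions.}
Let $\X'$ be the system of $\omega$, with each path also killed if it visits $D_\rho$ after $\tau_{\rho_1}$. Corollary
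\ref{forget}(ii) at scale $\rho$, followed by (i) at scale $\rho_*$, gives $V(\omega)=\Psi(\X')+O_*({\cal E})$.

Split the $j$-th path at its last visit $y_j\in C_\rho$ before $\tau_r$. The first part $\alpha_j$ lies in $\{|z|<\rho_1\}$.
The second is an excursion from $y_j$ in $\HH\setminus D_\rho$. The expected number of excursions from $C_\rho$ that reach
$C_{2\rho}$ is bounded. So the last-exit decomposition writes $\Psi(\X')$ as an integral, against a measure of bounded mass
on disjoint tuples $(\alpha_j)$, of the value of $\Psi$ for the following paths. They are independent excursions from the
$y_j$, conditioned to reach $C_{2\rho}$, with the $j$-th killed on $F'_j=\bigcup_{l\ne j}\alpha_l$. It suffices to bound this
value uniformly. We relabel so that the $y_j$ go from left to right.

\medskip\noindent{\bf Step 2. Reduction to reflected motions.}
Replace the $j$-th excursion by a reflected motion $Z^j$ in $\HH\setminus D_\rho$, started at $y_j$ and conditioned to reach
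$C_{2\rho}$. Its reflecting arc is the arc $I_j\subset C_\rho$ of length $\eps$ centred at $y_j$. For small $\eps$, these arcs are
disjoint and $I_j\cap F'_j=\emptyset$.

The value of $\Psi$ converges to that of the excursions as $\eps\to0$. Indeed, fix a small $\delta$. Away from $I_j$, the motion
$Z^j$ is a killed Brownian motion. So its conditioned exit distribution from the $\delta$-neighbourhood of $y_j$ converges in
total variation to that of the excursion, by the boundary Harnack principle. Later visits near $I_j$ have vanishing probability.
The part before this exit becomes irrelevant as $\delta\to0$, because $F'_j$ and the other excursions stay at a positive distance
from $y_j$. It now suffices to bound $\Psi({\bf Z})$ uniformly in small $\eps$.

Each component of $F'_j\setminus D_\rho$ is attached to $C_\rho\setminus I_j$. Hence $Z^j$ avoids $F'_j$ if and only if its hull in
$\HH\setminus D_\rho$ does. Likewise, the paths are disjoint if and only if their hulls are. So $\Psi({\bf Z})$ depends only on
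the laws of the hulls, and we may apply (R4).

Let $K_j$ be the hull of $Z^j[0,\tau_{\rho_2}]$. We work on the event $E$ that all paths reach $C_{\rho_2}$, and that the $K_j$ are
disjoint and avoid their obstacles. Put $K=D_\rho\cup\bigcup K_j$ and $\Omega=\HH\setminus K$. By (R4) and (R1), we may continue with
independent reflected motions in $\Omega$, started from the tips of the $K_j$. The $j$-th reflects on the boundary of $K_j$ and on
$I_j$. It is killed on the rest of $\partial\Omega$ and on $F'_j$.

Choose $p+1$ points of $C_\rho$ that interlace with the arcs $I_j$. Let $g$ be the normalized map of $\Omega$. Let $x\in{\cal W}$ have
as even coordinates the images of these points, and as odd coordinates the images of the tips. The continuation just described is the
system $\X^{K,x}$, of scale $\rho_*$, with an additional killing on $F'_j\cup(C_\rho\setminus I_j)$. This set lies in $\{|z|<\rho_1\}$.

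Let $q$ be the smallest number admissible in Corollary \ref{forget}(iii) for this killing. Parts (i) and (iii) of that corollary and
(\ref{transport}) give
\begin{equation}\label{almost}
\Psi({\bf Z})\lesssim{\cal E}+\rho_*^{\beta+2}\bigl(\|u\|+\m\,\E[q;E]\bigr).
\end{equation}

\medskip\noindent{\bf Step 3. The additional killing is hard to reach.}
Let $s\ge2\rho_1$ be the least radius such that no $Z^j$ visits $D_{\rho_1}$ during $[\tau_s,\tau_{\rho_2}]$. We claim that, when
$s\le\rho_2/8$,
\begin{equation}\label{qbound}
q\le C\mu_{s,\rho_2}\bigl[\hbox{crossings that avoid all the }K_j\bigr].
\end{equation}

Consider the arcs of $C_s\cap\Omega$ on the boundary of the unbounded component of $\Omega\setminus C_s$. They are crosscuts. They cut off
disjoint parts of $\Omega$, which together contain $\Omega\cap D_{\rho_1}$, and none of them cuts off a tip.

Suppose that such a crosscut has both ends on the same $K_j$. By the choice of $s$, these ends belong to the part of $Z^j$ after its last
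visit to $D_{\rho_1}$. An arc of this part, together with the crosscut, forms a Jordan curve in the simply connected set
$\HH\cap\{|z|\ge\rho_1\}$. So the region cut off does not meet $\{|z|<\rho_1\}$.

Any other crosscut $\chi$ joins two consecutive hulls, or an extreme hull to $\R$. It then cuts off one of the even points $x_i$, so there
are at most $p+1$ of them. The additional killing takes place only behind these crosscuts.

Let $\delta$ be the diameter of $g(\chi)$, and let $d$ be the distance from $x_i$ to the nearest odd coordinate. The part cut off by
$g(\chi)$ lies in $B(x_i,\delta)$. We have $d\le8\rho_2$, while $g(C_{\rho_*})$ is at distance at least $9\rho_2$ from $x_i$. So inside pieces
start and end at distance at least $d$ from $x_i$. By Lemma \ref{visit}(i), $\chi$ contributes at most $C\min(1,\delta/d)$ to $q$.

Let $\chi'$ be the arc of $C_{\rho_2}\cap\Omega$ that separates $\chi$ from infinity, and let $L$ be the $\pi$-extremal distance between
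$\chi$ and $\chi'$ in $\Omega$. The crosscut $g(\chi')$ surrounds $x_i$ and ends at the neighbouring odd coordinates. Reflecting in $\R$ and
applying Teichm\"uller's modulus theorem \cite[Chapter 4]{A}, we get $e^{-L}\ge c\min(1,\delta/d)$. The excursions from $\chi'$ to $\chi$ in
$\Omega$ have mass at least $ce^{-L}$. Stopped on $C_s$, they are crossings that avoid the $K_j$. This proves (\ref{qbound}).

\medskip\noindent{\bf Step 4. Conclusion.}
View ${\bf Z}$ at scale $\rho_1$, and fix a possible value $s'$ of $s$. If $s=s'>2\rho_1$ and $E$ holds, then $E_{s'}\cap R_{s'}$ holds. By Lemma
\ref{cross}, this has probability at most $C(\rho_1/s')^{\xi+3}$. For $s'>\rho_2/8$ we combine this with $q\le1$.

For smaller $s'$, condition on the paths up to $\tau_{s'}$. Their continuations and the additional crossing in (\ref{qbound}) give $p+1$ disjoint
crossings between $C_{2s'}$ and $C_{\rho_2/2}$. By domination and (\ref{gaps}), this contributes a factor $C(s'/\rho_2)^{\xi+3}$. Summing over $s'$,
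$$\E[q;E]\lesssim(\rho_1/\rho_2)^{\xi+3}.$$
Since $\beta\le\xi$, inserting this into (\ref{almost}) gives
$$\Psi({\bf Z})\lesssim{\cal E}+\rho^{\beta+2}\bigl(\Lambda_2^{\xi+2}\|u\|+\m\Lambda_1^{\xi+3}/\Lambda_2\bigr).$$
Together with Steps 1 and 2, this proves the lemma. \qed

\section{The error exponent is optimal}

We now prove the second assertion of Theorem \ref{main}. The idea is that paths started very close to $\R$ can be run for a short time, which
shifts the clock, while leaving almost no obstacle behind. From now on $\beta=\xi$. We extend $H$ to all configurations by
$H(c\,\omega)=c^\xi H(\omega)$. Note that $H$ decreases when obstacles are added.

\begin{lemma}\label{positive}
There are distinct $x_1,\dots,x_p\in(-1,1)$ and $c>0$ such that $H(x_1+i\eps,\dots,x_p+i\eps)\ge c\eps^p$ for all small $\eps$.
\end{lemma}

\begin{proof}
View Brownian motions started from $z\in D_1^p$ as a system of scale $2$. Rescale, apply Lemma \ref{restart} with killing at time $0$, and let the
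scale tend to $0$. Theorem \ref{obst} and Lemma \ref{cross} give
$$0\le H(z)-\E[H(\omega_R);E_R]\le CR^{-3}$$
for dyadic $R\ge4$. Fix distinct points of $D_{1/2}\cap\HH$, and choose $R$ so that the expectation is positive for them.

Let $\gamma_j$ be the last excursion from $C_1$ of $B^j[0,\tau_R]$. Let $\omega(\gamma)$ be the configuration with the same points as $\omega_R$ and
with obstacles $D_2\cup\bigcup_{l\ne j}\gamma_l$. Then $H(\omega(\gamma))\ge H(\omega_R)$. So the disjoint tuples $\gamma$ with $H(\omega(\gamma))>0$ have
positive $\mu_{1,R}^{\otimes p}$-measure.

By countable additivity, we can find short arcs $I_j\subset C_1\cap\HH$, neighbourhoods $N_j\subset D_2$ of them with disjoint projections on $\R$, and a
set of tuples of positive measure, with the following property. On this set $H(\omega(\gamma))\ge c$, and each $\gamma_j$ starts in $I_j$ and avoids $N_l$
for $l\ne j$.

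Let $x_j$ be the real part of the midpoint of $I_j$. Let $T_j$ be the union of $N_j$ and a thin vertical strip in $D_1$ above $x_j$. The Green's function of
$T_j$ between $x_j+i\eps$ and $I_j$ is at least $c\eps$. Start $B^j$ at $x_j+i\eps$, and require it to stay in $T_j$ until its last exit from $D_1$ before
$\tau_R$. The last-exit decomposition gives $\E[H(\omega_R);E_R]\ge c\eps^p$.
\end{proof}

Suppose now that the supremum in Theorem \ref{main} is $O(t^{-\zeta-1-\delta})$. By scaling,
\begin{equation}\label{absurd}
P_t(w)=H(w)t^{-\zeta}+O(\rho^{\xi+2+2\delta}),\qquad w\in D_\rho^p,\ t\in[1,5].
\end{equation}
Take $\rho=\rho_0\to0$ and $\eps=\rho^b$, where $0<(p+2)b<\min(1/2,2\delta)$. In this section put $V=P_1-4^\zeta P_4$. By Theorem \ref{obst},
$V\lesssim s^{\xi+2}$ on $\CC_s$.

Start Brownian motions at $z_j=\rho(x_j+i\eps)$ and run them for time $v=\rho^2\eps^2$. Outside a negligible event, $B^j[0,v]$ stays within $\ell\rho\eps$ of
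$\rho x_j$. On the event $S$ that all of them stay in $\HH$, let $\X$ be the Brownian system started from the points $B^j(v)$. Let $\X'$ be the same system with
obstacles $\bigcup_{l\ne j}B^l[0,v]$.

By (\ref{absurd}), $\E[V(\X);S]=O(\rho^{\xi+2+2\delta})$. By the Markov property and (\ref{absurd}),
$$\E[V(\X');S]=H(z)\bigl((1+v)^{-\zeta}-4^\zeta(4+v)^{-\zeta}\bigr)+O(\rho^{\xi+2+2\delta}).$$
The bracket is asymptotic to $-3\zeta v/4$. By Lemma \ref{positive} and the choice of $b$, for small $\rho$,
\begin{equation}\label{lower}
\bigl|\E[V(\X)-V(\X');S]\bigr|\ge c\,\eps^{p+2}\rho^{\xi+2}.
\end{equation}

On the other hand, apply Lemma \ref{restart} with $r=2\rho$. Let $A_j$ be the half-annulus around $\rho x_j$ with radii $2\ell\rho\eps$ and $c_1\rho$. We take
$c_1$ so small that these half-annuli are well separated inside $D_\rho$.

On $E_s\cap G_s$, each $X^j$ crosses $A_j$. In addition, some path $X^l$ crosses some $A_j$ with $j\ne l$ inward and outward, and avoids the crossing made by $X^j$.
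By domination and $\tx(1,2)=5$, these crossings cost $\lesssim\eps^{p-1}\eps^4$. They occur at times disjoint from those of the crossings used in Lemma \ref{cross}.
Hence
$$\P[E_s\cap G_s\cap R'_s]\lesssim\eps^{p+3}(\rho/s)^{\xi+3},$$
and therefore
$$V(\X)-V(\X')\lesssim\eps^{p+3}\rho^{\xi+2}+\rho^{\xi+5/2}.$$
This contradicts (\ref{lower}) as $\rho\to0$, and completes the proof of Theorem \ref{main}. \qed

\end{document}
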